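\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\al}{\alpha}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Cocycle rigidity by wall crossing]{A short proof of rigidity for diffeomorphism group valued cocycles over TNS Anosov actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damjanovi\'c and Xu studied bunched $\Diff(N)$ valued cocycles over totally non-symplectic, resonance free Anosov $\ZZ^k$ actions on infranilmanifolds. They showed that such a cocycle reduces to a constant one on the universal cover, and to a coboundary on a finite cover if it is trivial at fixed points. We give a short proof. The contraction principle produces an invariant connection, and crossing the Weyl chamber walls one at a time shows that it is flat. We use neither global rigidity of the action nor the resonance condition, and the first assertion holds on any closed manifold.
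\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a single Anosov diffeomorphism, every periodic orbit carries an obstruction to trivialising a cocycle. Liv\v{s}ic \cite{Li} showed that real valued cocycles have no other obstructions, and this is now known for matrix groups \cite{Ka} and diffeomorphism groups \cite{AKL}. In higher rank, Katok and Spatzier \cite{KS} found that smooth real valued cocycles over the standard Anosov actions are always cohomologous to constants. Katok, Ni\c{t}ic\u{a} and T\"or\"ok \cite{KNT, NT} developed a geometric method for totally non-symplectic (TNS) actions, which also treats compact groups and cocycles close to the identity in larger groups.

Damjanovi\'c and Xu \cite{DX} replaced closeness to the identity by a bunching condition, for cocycles with values in $\Diff(N)$. Their proof begins by linearising the action, using the theorem of Rodriguez Hertz and Wang \cite{RW}. They lift each Lyapunov distribution to $M\times N$ and prove its regularity along each coarse Lyapunov foliation, which is where resonances must be excluded. An induction with Journ\'e's lemma then makes the lifts regular enough for the Frobenius theorem. The last step uses a regularity theorem of de la Llave and Windsor \cite{LW}.

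In this paper we prove their theorem without these steps. The point is that the invariant horizontal distribution can be integrated before it is known to be differentiable. Join two nearby points of $M$ by a stable segment followed by an unstable one, and transport the fiber $N$ along this path. The result seems to depend on the Weyl chamber that defines ``stable''. But for a TNS action the stable foliations of adjacent chambers are nested, and a one-line computation shows that the result does not change across a wall. In the opposite chamber the order of the two segments is reversed. So stable and unstable transport commute, and the distribution is integrable. Regularity then has to be checked only along stable leaves. The outside results we need are the stable manifold theorem, H\"older calculus, one application of Journ\'e's lemma and, for the finite cover, the Franks--Manning theorem.

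Several ideas are borrowed. The plan of building a horizontal foliation and studying its monodromy comes from \cite{KNT, NT, DX}. Cutting a closed path into loops that lie in stable leaves is the idea behind the periodic cycle functionals of Damjanovi\'c and Katok \cite{DK}. Lemma \ref{lem:operator} is a standard estimate of Lasota--Yorke type, in effect the linear case of the $C^r$ section theorem \cite{HPS}. Slow growth of higher derivatives is used to improve the regularity of holonomies and transfer maps in \cite{LW, Sa}. Our contribution is the wall crossing argument of Lemma \ref{lem:wall}, which needs no algebraic model, and the short route to the theorem that it opens.

\section{Setting and statements}

\subsection{Anosov actions and Weyl chambers}
Let $M$ and $N$ be closed connected smooth manifolds with Riemannian metrics. Let $\al$ be a smooth $\ZZ^k$ action on $M$, and write $ax=\al(a)x$. We call $a$ \emph{Anosov} if $\al(a)$ is an Anosov diffeomorphism, and we assume that there is such an element.

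Fix an ergodic $\al$-invariant measure $\mu$ of full support. The Oseledets theorem gives finitely many nonzero linear functionals $\chi$ on $\RR^k$ and a splitting $TM=\bigoplus E_\chi$, defined $\mu$-almost everywhere, such that $\al(a)$ has exponent $\chi(a)$ on $E_\chi$. The \emph{Weyl chambers} are the components of $\RR^k\setminus\bigcup\ker\chi$. The action is \emph{TNS} if no $\chi$ is a negative multiple of another.

\subsection{Cocycles and lifts}
A map $h$ from a manifold to $\Diff^t(N)$ is called $C^t$ if $(x,y)\mapsto h(x)y$ is $C^t$. We write $C^{s-}$ for ``$C^t$ for all $t<s$''. A \emph{$C^s$ cocycle} is a family of $C^s$ maps $\beta(a,\cdot):M\to\Diff^s(N)$, $a\in\ZZ^k$, with
\[
\beta(a+b,x)=\beta(a,bx)\beta(b,x).
\]
It is \emph{fixed point trivial} if each $a$ in some generating set of $\ZZ^k$ has a fixed point $x_a$ with $\beta(a,x_a)=\mathrm{id}$. A transfer map of class $C^t$ takes values in $\Diff^t(N)$, as in the proofs of \cite{DX}.

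Let $p:\hat M\to M$ be the universal cover and $\Gamma$ its deck group. Let $\cA$ be the group of pairs consisting of an element $a\in\ZZ^k$ and a lift of $\al(a)$ to $\hat M$. We denote such a pair by $\hat a$. There is an exact sequence
\[
1\to\Gamma\to\cA\to\ZZ^k\to1 .
\]
A lift of $\al$ to a $\ZZ^k$ action on $\hat M$ is a splitting of this sequence. One exists, for instance, if $\al$ has a fixed point.

\subsection{Bunching conditions}
For $z=(x,y)\in M\times N$ let $J_a(z)$ and $Q_a(z)$ be the derivatives of $\beta(a,x)y$ in $y$ and in $x$ respectively. We say that $\beta$ is \emph{$r$-bunched} if every Weyl chamber contains an Anosov element $b$ with
\begin{equation}\label{eq:bunch}
\sup_{z=(x,y)}\ \bigl|D\al(b)|_{E^s_b(x)}\bigr|\cdot|J_b(z)^{-1}|\cdot\max(1,|J_b(z)|)^r<1 .
\end{equation}
\emph{Center-bunched} means $1$-bunched. In \cite{DX} the condition is imposed on the unstable bundle of an Anosov iterate $\al(ma)$, with each norm maximised over $N$ separately. That condition implies \eqref{eq:bunch} for $b=-ma$.

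\subsection{Statement of the main result}

\begin{maintheorem}\label{main}
Suppose that $\al$ is TNS with respect to an ergodic invariant measure of full support. Let $\beta$ be a $C^s$ cocycle over $\al$, where $2<s\le\infty$.
\begin{enumerate}
\item If $\beta$ is $r$-bunched, $r\ge1$ and $s>r+1$, then for some $t>r$ there are a $C^t$ map $h:\hat M\to\Diff^t(N)$ and a homomorphism $\rho:\cA\to\Diff^t(N)$ with
\begin{equation}\label{eq:const}
\beta(a,p\hat x)=h(\hat a\hat x)\,\rho(\hat a)\,h(\hat x)^{-1}\qquad(\hat a\in\cA,\ \hat x\in\hat M).
\end{equation}
In particular, over any lift of $\al$ to $\hat M$ the lifted cocycle is $C^r$-cohomologous to a constant.
\item If $M$ is an infranilmanifold, there is a finite cover $p^*:M^*\to M$, depending only on $\al$, with the following property. A center-bunched $\beta$ is fixed point trivial if and only if it lifts to a $C^{s-}$ coboundary on $M^*$, that is,
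\begin{equation}\label{eq:cob}
\beta(a,p^*x)=h(a^*x)\,h(x)^{-1}\qquad(a\in\ZZ^k,\ x\in M^*)
\end{equation}
for a $C^{s-}$ map $h$ and lifts $a^*$ of the maps $\al(a)$.
\end{enumerate}
In \eqref{eq:cob} one can choose $h$ and the $a^*$ so that they descend to an intermediate cover on which $a\mapsto a^*$ is a $\ZZ^k$ action. If $\beta$ is trivial at a fixed point of $\al$, one can choose $a\mapsto a^*$ to be an action on $M^*$ itself.
\end{maintheorem}

\begin{remark}
The main theorem of \cite{DX} is Theorem 3 of the arXiv version. It also assumes that $\al$ is resonance free and that $M$ is an infranilmanifold in both parts, and it gives $C^{[s]-}$ in (2). The results of \cite{DX} on full actions and on maximal Cartan actions are obtained there by checking the hypotheses of that theorem, so they follow as well.
\end{remark}

\begin{remark}
The proofs in \cite{DX} take for granted that $\al$ lifts to a $\ZZ^k$ action on the covers involved. Such a lift need not exist, which is why Theorem \ref{main} specifies the lifts. This is not a loss caused by our method. Section \ref{sec:lifts} shows that both parts become false, even under the hypotheses of \cite{DX}, if commuting lifts are demanded in all cases.
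\end{remark}

Outline of the paper: Section \ref{sec:prel} collects standard material. Section \ref{sec:ext} constructs the invariant connection and proves that it is flat. Section \ref{sec:proof} deduces Theorem \ref{main}.

\section{Preliminaries}\label{sec:prel}

From now on $\al$ is TNS and every chamber contains an Anosov element, as bunching requires.

\subsection{Stable foliations}
Let $E_\cC$ and $W_\cC$ be the stable bundle and stable foliation of an Anosov element in the chamber $\cC$. Almost everywhere, $E_\cC$ is the sum of the $E_\chi$ with $\chi<0$ on $\cC$. Since $E_\cC$ is continuous and $\mu$ has full support, $E_\cC$ depends only on $\cC$, and $TM=E_\cC\oplus E_{-\cC}$. These bundles are $\al$-invariant by commutativity.

By the stable manifold theorem, $W_\cC$ has uniformly smooth leaves. Let $W^\loc_\cC(x)$ be the ball of a fixed small radius about $x$ in its leaf. For nearby $x,x'$ the intersection
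\[
[x,x']_\cC=W^\loc_\cC(x)\cap W^\loc_{-\cC}(x')
\]
is a single point. It depends continuously on $(x,x')$, and its leafwise distances to $x$ and $x'$ are $O(d(x,x'))$.

Call two chambers \emph{adjacent} if exactly one of the hyperplanes $\ker\chi$ separates them. Any two chambers are joined by a chain of adjacent ones, as one sees by following a generic segment. The next lemma is our only use of the TNS condition.

\begin{lemma}\label{lem:nested}
Two adjacent chambers can be named $\cC,\cD$ so that $E_\cC\subset E_\cD$ and $E_{-\cD}\subset E_{-\cC}$. Then $W_\cC$ subfoliates $W_\cD$, and $W_{-\cD}$ subfoliates $W_{-\cC}$.
\end{lemma}

\begin{proof}
The functionals that vanish on the separating hyperplane are positive multiples of each other, so they all change sign in the same direction. This gives the inclusions almost everywhere, hence everywhere. A curve tangent to $E_\cC\subset E_\cD$ is contracted by the Anosov element of $\cD$, so it lies in a leaf of $W_\cD$. The other pair is treated in the same way.
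\end{proof}

\subsection{Regularity}
We use three elementary facts about H\"older norms; for the first two see \cite[Appendix A]{Ho}. Here $t>1$ is not an integer.
\begin{enumerate}
\item[(a)] $\|\varphi\|_{C^q}\le C\|\varphi\|_{C^0}^{1-q/t}\|\varphi\|_{C^t}^{q/t}$ for $0\le q\le t$.
\item[(b)] The $C^t$ norm of a composition is bounded by a fixed polynomial in the $C^t$ norms of the factors. The $C^t$ norm of $\varphi^{-1}$ is bounded by a fixed polynomial in $\|\varphi\|_{C^t}$ and $\|(D\varphi)^{-1}\|_{C^0}$.
\item[(c)] Solutions of a $C^t$ ordinary differential equation are $C^t$ in initial values and parameters, with uniform bounds on bounded time intervals.
\end{enumerate}

\begin{lemma}[Journ\'e \cite{Jo}]\label{lem:journe}
Consider two transverse continuous foliations of complementary dimensions with uniformly smooth leaves, and let $t>1$, $t\notin\ZZ$. A map that is uniformly $C^t$ along the leaves of both is locally $C^t$.
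\end{lemma}

Fix a chamber $\cC$ and let $\mathcal F$ be the foliation $W_\cC\times N$ of $M\times N$. For a vector valued function $\varphi$ on $M\times N$, let $\|\varphi\|_t$ be the supremum of its $C^t$ norms in the exponential charts, of a fixed small radius, of the leaves of $\mathcal F$.

\begin{lemma}\label{lem:operator}
Let $T$ be a $C^s$ diffeomorphism preserving $\mathcal F$, let $1<t\le s$, $t\notin\ZZ$, and let $A$ be a matrix function with $\|A\|_t<\infty$. Put $L\varphi=A\cdot(\varphi\circ T)$ and write $L^n\varphi=A_n\cdot(\varphi\circ T^n)$. Suppose that for some $\kappa>0$ and all $z$ and $n\geq0$,
\[
|A_n(z)|\,\bigl(1+\bigl|DT^n|_{T_z\mathcal F}\bigr|\bigr)^t\le C\kappa^n .
\]
Then $\|L^n\varphi\|_t\le C_\lambda\lambda^n\|\varphi\|_t$ for every $\lambda>\kappa$.
\end{lemma}

\begin{proof}
Write $t=q+\sigma$ with $q=[t]$. Constants without the subscript $n$ do not depend on $n$. In charts,
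\[
D^q(L^n\varphi)=A_n\cdot(D^q\varphi\circ T^n)(DT^n,\dots,DT^n)+R,
\]
where $R$ involves only derivatives of $\varphi$ of order less than $q$, with $C^\sigma$ coefficients. Choose $\delta_n>0$ so that any two points $u,u'$ of a chart with $|u-u'|\le\delta_n$ have images in a common chart, and
\[
|T^nu-T^nu'|\le C(1+|DT^n(u)|)\,|u-u'|.
\]
For such a pair, the increment of the factor $D^q\varphi\circ T^n$ contributes at most $C\kappa^n\|\varphi\|_t|u-u'|^\sigma$ to the increment of $D^q(L^n\varphi)$. All other terms contribute at most $C_n\|\varphi\|_q|u-u'|^\sigma$. The latter bound also covers the whole increment when $|u-u'|>\delta_n$. Hence $\|L^n\varphi\|_t\le C\kappa^n\|\varphi\|_t+C_n\|\varphi\|_q$. By (a), $\|\varphi\|_q\le\varepsilon\|\varphi\|_t+C_\varepsilon\|\varphi\|_0$ for every $\varepsilon>0$, so
\[
\|L^n\varphi\|_t\le C'\kappa^n\|\varphi\|_t+C'_n\|\varphi\|_0
\]
with $C'\ge1$. Fix $n$ with $C'\kappa^n<\lambda^n$ and iterate, using $\|L^j\varphi\|_0\le C\kappa^j\|\varphi\|_0$. This bounds $\|L^{jn}\varphi\|_t$ by a constant times $(j+1)(C'\kappa^n)^j\|\varphi\|_t$. Since $L$ is bounded, the lemma follows.
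\end{proof}

\subsection{Infranilmanifolds}
If $M$ is an infranilmanifold, then $\Gamma$ is finitely generated and virtually nilpotent. We also need the following consequence of the Franks--Manning theorem \cite{Fr, Ma}, which says that an Anosov diffeomorphism of a nilmanifold is topologically conjugate to a hyperbolic automorphism.

\begin{lemma}\label{lem:fixed}
Every lift to $\hat M$ of an Anosov diffeomorphism of an infranilmanifold has a fixed point.
\end{lemma}

\begin{proof}
The lift descends to an Anosov diffeomorphism of the nilmanifold that corresponds to the maximal normal nilpotent subgroup of $\Gamma$. So it is conjugate to a map $x\mapsto g\Phi(x)$ of a simply connected nilpotent Lie group, where $\Phi$ is a hyperbolic automorphism. The equation $x\Phi(x)^{-1}=g$ is solvable, by induction along the central series.
\end{proof}

\section{Partially hyperbolic extension}\label{sec:ext}

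In this section $\beta$ is $r$-bunched, $r\ge1$ and $s>r+1$. The extension of $\al$ by $\beta$ is the action
\[
\tilde\al(a)(x,y)=(ax,\beta(a,x)y)
\]
on $M\times N$. A \emph{connection} is a continuous field of linear maps $\omega(x,y):T_xM\to T_yN$. We identify it with its graph, a distribution transverse to the fibers $N$, and call it \emph{invariant} if $\tilde\al$ preserves this distribution.

\begin{prop}\label{prop:main}
There is a unique invariant connection $\omega$. For some $t>r$, every point of $M$ has a neighbourhood $U$ and a $C^t$ map $g:U\to\Diff^t(N)$ such that the graphs of the maps $x\mapsto g(x)y$, $y\in N$, are tangent to $\omega$. If $\sup_{a,z}|J_a(z)|<\infty$, then the same $g$ is $C^{s-}$.
\end{prop}

Choose an element $b$ satisfying \eqref{eq:bunch} in each chamber. Choose a non-integer $t\in(r,s-1)$ so close to $r$ that these finitely many inequalities hold with $t$ in place of $r$. By the chain rule there is $\theta<1$ such that, for each chamber $\cC$, its element $b$ and all $n\ge0$,
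\begin{equation}\label{eq:theta}
\bigl|D\al(nb)|_{E_\cC(x)}\bigr|\cdot|J_{nb}(z)^{-1}|\cdot\max(1,|J_{nb}(z)|)^t\le\theta^n .
\end{equation}

\subsection{Existence of the invariant connection}
Let $\mathcal B_\cC$ be the Banach space of continuous fields $\omega(x,y):E_\cC(x)\to T_yN$, with the supremum norm. Pulling back graphs by $D\tilde\al(a)$ defines an action of $\ZZ^k$ on $\mathcal B_\cC$ by affine maps:
\begin{equation}\label{eq:pull}
(\Psi_a\omega)(z)=J_a(z)^{-1}\bigl(\omega(\tilde\al(a)z)\,D\al(a)-Q_a(z)\bigr).
\end{equation}
For the element $b$ of $\cC$, let $L$ be the linear part of $\Psi_b$, and put
\[
\omega_n=\Psi_{nb}(0)=\sum_{j=0}^{n-1}L^j\omega_1 .
\]

\begin{lemma}\label{lem:conn}
There is a unique invariant connection $\omega$. For each chamber $\cC$, its restriction $\omega_\cC$ to $E_\cC$ satisfies $\|\omega_\cC-\omega_n\|_0\le C\theta^n$ and is uniformly $C^t$ along $W_\cC\times N$.
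\end{lemma}

\begin{proof}
By \eqref{eq:theta}, $\Psi_b$ contracts $\mathcal B_\cC$ by the factor $\theta$. Let $\omega_\cC=\lim\omega_n$ be its unique fixed point. Every $\Psi_a$ commutes with $\Psi_b$, so it fixes $\omega_\cC$. For one chamber $\cC_0$ put $\omega=\omega_{\cC_0}\oplus\omega_{-\cC_0}$. This is an invariant connection. The restriction of any invariant connection to any $E_\cC$ is fixed by $\Psi_b$, hence equals $\omega_\cC$. This proves everything except regularity.

By \eqref{eq:pull}, $Q_{nb}=-J_{nb}\,\omega_n$ on $E_\cC$. The $\omega_n$ are uniformly bounded, so
\begin{equation}\label{eq:growth}
\bigl|D\tilde\al(nb)|_{E_\cC\oplus TN}\bigr|\le C\max(1,|J_{nb}|).
\end{equation}
Embed $M$ and $N$ in Euclidean spaces, and use orthogonal projections to regard elements of $\mathcal B_\cC$ as matrix functions. Then $L$ has the form considered in Lemma \ref{lem:operator}, with $T=\tilde\al(b)$ and $|A_n|\le C\,|J_{nb}^{-1}|\cdot|D\al(nb)|_{E_\cC}|$. The norms $\|A\|_t$ and $\|\omega_1\|_t$ are finite, because $t<s-1$ and $E_\cC$ is uniformly smooth along its own leaves. By \eqref{eq:theta} and \eqref{eq:growth}, the lemma applies with $\kappa=\theta$. Hence $\sum_j\|L^j\omega_1\|_t<\infty$.
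\end{proof}

\subsection{Holonomies and their regularity}
By Lemma \ref{lem:conn}, $\omega$ is uniformly Lipschitz in $y$. So along every piecewise $C^1$ path $\gamma$ in $M$, the equation $\dot y=\omega(\gamma,y)\dot\gamma$ defines a \emph{transport} map $N\to N$.

\begin{lemma}\label{lem:hol}
The transport along a path from $x$ to $x'$ in a leaf of $W_\cC$ depends only on the endpoints. Denote it by $H^\cC_{x,x'}$. The map $(x',y)\mapsto H^\cC_{x,x'}y$ is $C^t$ on $W^\loc_\cC(x)\times N$, uniformly in $x$. If $\sup_{a,z}|J_a(z)|<\infty$, this holds for every non-integer $t\in(1,s)$.
\end{lemma}

\begin{proof}
A curve in a leaf of $W_\cC\times N$ is tangent to $\omega_n$ exactly when $\beta(nb,x)y$ is constant along it. So the transport for $\omega_n$ is
\[
H^n_{x,x'}=\beta(nb,x')^{-1}\beta(nb,x),
\]
whatever the path. By Gronwall's inequality, the transport for $\omega$ is within $C\theta^n$ of $H^n_{x,x'}$, where $C$ depends only on the length of the path. This proves the first claim. The second follows from Lemma \ref{lem:conn} and (c), applied to the radial paths in $W^\loc_\cC(x)$.

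Now suppose that the $J_a$ are uniformly bounded. Then so are their inverses, since these are values of $J_{-a}$. Take non-integers $1<t<t'<s$. By \eqref{eq:growth}, Lemma \ref{lem:operator} applies with exponent $t'$, $A=1$ and $\kappa=1$. Taking $\varphi(x,y)=y$, we find that the leafwise $C^{t'}$ norm of $\beta(nb,x)y$ grows subexponentially in $n$. By (b), so does the $C^{t'}$ norm of $H^n$ on $W^\loc_\cC(x)\times N$. On the other hand $\|H^{n+1}-H^n\|_{C^0}\le C\theta^n$. By (a), $H^n$ converges in $C^t$, uniformly in $x$.
\end{proof}

\subsection{Crossing a wall}
Fix $x\in M$ and a small neighbourhood $U$ of $x$. For each chamber $\cC$ and $x'\in U$ define
\[
g_\cC(x')=H^{-\cC}_{v,x'}\,H^{\cC}_{x,v},\qquad v=[x,x']_\cC .
\]

\begin{lemma}\label{lem:wall}
If $U$ is small enough, $g_\cC$ does not depend on $\cC$.
\end{lemma}

\begin{proof}
It suffices to compare adjacent chambers $\cC,\cD$, named as in Lemma \ref{lem:nested}. Put $v=[x,x']_\cC$ and $w=[x,x']_\cD$. Both points lie in
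\[
V=W^\loc_\cD(x)\cap W^\loc_{-\cC}(x'),
\]
which is a smooth submanifold because $E_\cD+E_{-\cC}=TM$.

They lie in the same component of $V$. Indeed, join them by a short path $\gamma$ in $W^\loc_\cD(x)$. The path $\tau\mapsto[\gamma(\tau),x']_\cC$ is continuous and has the same endpoints. It lies in $V$, since $W_\cC$ subfoliates $W_\cD$.

Transport along a smooth path from $v$ to $w$ in $V$ gives $H^{-\cC}_{v,w}=H^{\cD}_{v,w}$. The leaves are nested, so also $H^\cC_{x,v}=H^\cD_{x,v}$ and $H^{-\cC}_{w,x'}=H^{-\cD}_{w,x'}$. Therefore
\[
g_\cC(x')=H^{-\cC}_{w,x'}\,H^{-\cC}_{v,w}\,H^{\cC}_{x,v}
=H^{-\cD}_{w,x'}\,H^{\cD}_{v,w}\,H^{\cD}_{x,v}=g_\cD(x').\qedhere
\]
\end{proof}

\subsection{The proof of Proposition \ref{prop:main}}
Let $g$ be the common value of the $g_\cC$. Each $g(x')$ is a composition of two holonomies, so these maps are uniformly $C^t$ diffeomorphisms of $N$. If $x',x''\in U$ lie in the same local leaf of $W_\cC$, then $[x,x']_{-\cC}=[x,x'']_{-\cC}$. Computing $g$ as $g_{-\cC}$, we get
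\begin{equation}\label{eq:par}
g(x'')=H^\cC_{x',x''}\,g(x').
\end{equation}
This holds for every chamber, in particular for a pair $\cC,-\cC$. By Lemma \ref{lem:hol}, the map $(x',y)\mapsto g(x')y$ is therefore uniformly $C^t$ along $W_\cC\times N$ and along $W_{-\cC}\times\{\mathrm{pt}\}$. By Lemma \ref{lem:journe} it is $C^t$. By \eqref{eq:par}, its derivative in $x'$ agrees with $\omega$ on $E_\cC$ and on $E_{-\cC}$, hence on $TM$. When the $J_a$ are bounded, the same argument works for every non-integer $t\in(1,s)$. \qed

\section{Proof of the main result}\label{sec:proof}

\subsection{Proof of (1) of Theorem \ref{main}}
By Proposition \ref{prop:main}, the transport along any path in $U$ from $x'$ to $x''$ is $g(x'')g(x')^{-1}$. Hence the transport along a path in $M$ depends only on its homotopy class with fixed endpoints. Fix $\hat x_0\in\hat M$, and let $h(\hat x)$ be the transport along the projection of a path from $\hat x_0$ to $\hat x$. Locally $h(\hat x)=g(p\hat x)g_0$ for a constant $g_0\in\Diff^t(N)$, so $h$ is $C^t$.

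Since $\omega$ is invariant, $\tilde\al(a)$ intertwines the transports along a path and along its image. For $\hat a\in\cA$ and $\hat x,\hat x'\in\hat M$ this reads
\[
\beta(a,p\hat x')\,h(\hat x')h(\hat x)^{-1}=h(\hat a\hat x')h(\hat a\hat x)^{-1}\,\beta(a,p\hat x).
\]
So $\rho(\hat a)=h(\hat a\hat x)^{-1}\beta(a,p\hat x)h(\hat x)$ does not depend on $\hat x$. The cocycle identity makes $\rho$ a homomorphism, and \eqref{eq:const} holds. \qed

\subsection{Proof of (2) of Theorem \ref{main}}

\subsubsection{The finite cover}
Fix an Anosov element $a_0$, and let $\cA_0\subset\cA$ be the set of its lifts. For $f\in\cA_0$ let $\Gamma_f$ be the normal subgroup of $\Gamma$ generated by the commutators $\gamma f\gamma^{-1}f^{-1}$, $\gamma\in\Gamma$. Put $\Gamma^*=\bigcap_{f\in\cA_0}\Gamma_f$.

\begin{lemma}
$\Gamma^*$ is normal in $\cA$ and has finite index in $\Gamma$.
\end{lemma}

\begin{proof}
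Conjugation in $\cA$ permutes $\cA_0$, so $\Gamma^*$ is normal. Each $f\in\cA_0$ has a fixed point by Lemma \ref{lem:fixed}. Two lifts whose fixed points project to the same point of $M$ are conjugate under $\Gamma$. As $\al(a_0)$ has finitely many fixed points, $\cA_0$ consists of finitely many $\Gamma$-conjugacy classes. The group $\Gamma_f$ depends only on the class of $f$, so it remains to show that each $\Gamma/\Gamma_f$ is finite.

We have $\cA_0=\Gamma f$. If $\gamma'f=\delta\gamma f\delta^{-1}$ with $\gamma,\gamma',\delta\in\Gamma$, then $\gamma'\equiv\delta\gamma\delta^{-1}$ modulo $\Gamma_f$. So $\Gamma/\Gamma_f$ has finitely many conjugacy classes. If it were infinite, a nilpotent subgroup of finite index would be infinite and finitely generated, and so would have infinite center. Each element of that center has finitely many conjugates in $\Gamma/\Gamma_f$, which would give infinitely many classes.
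\end{proof}

Put $M^*=\hat M/\Gamma^*$. This cover depends only on $\al$, and $\cA$ acts on it.

\subsubsection{Fixed point trivial cocycles are coboundaries}
Let $\beta$ be center-bunched and fixed point trivial. Apply part (1) with $r=1$, and put $K=\ker\rho$. Suppose that $ax_a=x_a$ and $\beta(a,x_a)=\mathrm{id}$. By \eqref{eq:const}, a lift of $a$ fixing a point over $x_a$ belongs to $K$. Hence $K$ maps onto $\ZZ^k$. In particular $K$ contains some $f\in\cA_0$. Being normal, it contains $\Gamma_f$ and therefore $\Gamma^*$.

For $\gamma\in\Gamma$, \eqref{eq:const} says that $h(\gamma\hat x)\rho(\gamma)=h(\hat x)$. So $h$ descends to $M^*$. Choosing a lift in $K$ of each $a$, we obtain \eqref{eq:cob}. Since $M^*$ is compact and $h$ is $C^1$, \eqref{eq:cob} shows that the $J_a$ are uniformly bounded. By the last assertion of Proposition \ref{prop:main}, $h$ is $C^{s-}$.

The map $h$ descends further to $\hat M/(K\cap\Gamma)$, on which $K/(K\cap\Gamma)\cong\ZZ^k$ acts. If $\beta$ is trivial at a fixed point of $\al$, the lifts fixing a chosen point over it form a copy of $\ZZ^k$ in $K$, and this copy acts on $M^*$. This proves the last two assertions of the theorem.

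\subsubsection{The converse}
Assume \eqref{eq:cob}. If $a$ is Anosov, then $a^*$ has a fixed point $x$ by Lemma \ref{lem:fixed}, and $\beta(a,p^*x)=\mathrm{id}$. The Anosov elements generate $\ZZ^k$. Indeed, every $e\in\ZZ^k$ preserves the hyperbolic splitting of $a_0$, so $na_0+e$ is Anosov for large $n$. Thus $\beta$ is fixed point trivial. \qed

\subsection{Why the lifts must be specified}\label{sec:lifts}
This subsection is not needed for the proof. Affine Anosov actions without fixed points go back to Hurder \cite{Hu}.

Let $\rho:\cA\to U(n)$ have finite image. The associated flat bundle over $M$ is torsion in reduced $K$-theory, so it becomes trivial after $\rho$ is replaced by a large multiple. Then there is a smooth $h:\hat M\to U(n)$ with $h(\gamma\hat x)=h(\hat x)\rho(\gamma)^{-1}$. Formula \eqref{eq:const} now defines a cocycle of left translations of $N=U(n)$, which is $r$-bunched for every $r$.

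Suppose that this cocycle is $C^1$-cohomologous to a constant over a lift of $\al$ to a finite cover $\hat M/\Lambda$. The transfer map defines an invariant connection. By the uniqueness argument of Lemma \ref{lem:conn}, applied on the cover, the transfer map equals $h$ up to a constant. So $\rho(\Lambda)=1$. If the constant cocycle is trivial, $\rho$ also vanishes on the lifts used.

For the examples, let $\mathcal O$ be the ring of integers of a totally real cubic field, and let $u_1,u_2\equiv1\pmod2$ be independent units. Both actions below are TNS and resonance free in the sense of \cite{DX}.

\emph{Part (1).} Choose a basis of $\mathcal O$, with first vector $e$. On $\mathbb T^3=(\mathcal O\otimes\RR)/\mathcal O$ let $\ZZ^2$ act by $x\mapsto u_1x$ and $x\mapsto u_2x+(u_1-1)^{-1}e$. The obvious lifts have as commutator the translation by $e$. Define $\rho$, with values in the quaternion group, by sending them to $i$ and $j$, and the translation by $m\in\mathcal O$ to $(-1)^{m_1}$. The commutator of any two lifts of the generators is then sent to $-1$. If $\al$ lifts to an action on $\RR^3/\Lambda$, then $\Lambda$ contains such a commutator. So $\rho(\Lambda)\ne1$, and $\Lambda$ has finite index because it is nonzero and $u_1$-invariant. Thus no connected cover carries a lifted $\ZZ^2$ action over which the cocycle is $C^1$-cohomologous to a constant.

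\emph{Part (2).} Let $\Gamma$ be the Heisenberg group over $\mathcal O$, with units acting by $(x,y,z)\mapsto(ux,uy,u^2z)$, so that $\cA=\Gamma\rtimes\ZZ^2$. Let $\pi:\Gamma\to F$ be reduction modulo $2$, and take non-commuting $f_1,f_2\in F$. Consider
\[
\rho(\gamma,a)=\pi(\gamma)\in F,\qquad
\rho'(\gamma,a)=\pi(\gamma)f_1^{-a_1}f_2^{-a_2}\in F/[F,F],
\]
composed with faithful unitary representations. Both kernels map onto $\ZZ^2$, so both cocycles are fixed point trivial by Lemma \ref{lem:fixed}. A finite cover on which the first is a coboundary has $\pi(\Lambda)=1$. Lifts of the two generators over which the second is a coboundary lie in $\ker\rho'$, so $\pi$ sends their commutator to $[f_1,f_2]\ne1$. They therefore do not commute on that cover.

\end{document}
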